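\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{L}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\OC}[1]{\overline{\mathcal{O}(#1)}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\tr}{{\triangleright}}
\newcommand{\stay}[1]{\langle #1 \rangle}

\title{Optimal Universality of Quasiminimal Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo constructed a universal recursive subshift with a single nontrivial subsystem. We determine how hard model-checking can be for a recursive subshift whose finitely many proper subsystems are prescribed. In particular, two nontrivial subsystems suffice for $\Sigma^1_1$-completeness, and one does not. For universality a fixed point suffices, and we find the least word complexity of such an example. We also prove Salo's conjecture on locally testable languages.
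\end{abstract}

\section{Introduction}

Minimal subshifts\footnote{All subshifts in this paper are two-sided. A subshift of $X$ is \emph{nontrivial} if it is neither empty nor $X$.} are too rigid to compute. This was made precise by Delvenne, K\r{u}rka and Blondel \cite{DKB}, who let a finite automaton observe the orbits of a system. A recursive subshift $X$ is \emph{universal} if it is $\Sigma^0_1$-complete whether a given regular language contains a word of $X$. It is \emph{decidable} if an algorithm can tell whether a given Muller automaton accepts some forward orbit. We write $\MC(X)$ for the latter problem, the \emph{model-checking problem for Muller automata}. It is shown in \cite{DKB} that recursive minimal systems are decidable, and that for general effective systems the problem can be $\Sigma^1_1$-complete, which is the worst possible. The example for this is an oracle Turing machine.

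It was also conjectured in \cite{DKB} that a universal system has infinitely many subsystems. Salo \cite{Salo} named the subshifts with finitely many subsystems \emph{quasiminimal}, and refuted the conjecture as follows. For every recursive infinite minimal subshift $Y$, he found a recursive transitive subshift whose only nontrivial subsystem is $Y$, and whose \emph{halting problem along a clopen set} is $\Sigma^0_1$-complete. Such a subshift is universal. This leaves a wide gap between quasiminimal systems and general ones.

\begin{question}
\label{q:Main}
Which subshifts can play the role of $Y$? For a given $Y$, how hard can $\MC(X)$ be?
\end{question}

\begin{definition}
A subshift $X$ is an \emph{immediate extension} of a subshift $Y \subsetneq X$ if every proper subshift of $X$ is contained in $Y$.
\end{definition}

The answer to the first half of Question~\ref{q:Main} is that $Y$ need be neither infinite nor minimal.

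\begin{theorem}
\label{thm:Universal}
Every nonempty recursive subshift has a recursive transitive immediate extension whose halting problem along a clopen set is $\Sigma^0_1$-complete.
\end{theorem}

Our main result answers the second half. There are exactly three cases. Write $\TT$ for the class of sets that are truth-table reducible to the halting problem, so that $\Sigma^0_1 \cup \Pi^0_1 \subsetneq \TT \subsetneq \Delta^0_2$. Completeness always refers to many-one reductions.

\begin{theorem}
\label{thm:Main}
Let $Y$ be a nonempty recursive quasiminimal subshift, and let $\Gamma$ be
\begin{itemize}
\item $\TT$, if $Y$ is a union of minimal subshifts,
\item $\Sigma^0_2$, if it is not, but all its chain transitive subshifts are minimal,
\item $\Sigma^1_1$, if it has a chain transitive subshift which is not minimal.
\end{itemize}
Then $\MC(X) \in \Gamma$ for every recursive immediate extension $X$ of $Y$. Moreover, the extension $X$ in Theorem~\ref{thm:Universal} can be chosen so that $\MC(X)$ is $\Gamma$-complete.
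\end{theorem}

The lower bounds are proved in Section~\ref{sec:Undecidability}, and the upper bounds in Section~\ref{sec:Upper}. The third case already applies to the \emph{sunny-side-up subshift}, which consists of the binary sequences with at most one $1$.

\begin{corollary}
\label{cor:Analytic}
There is a universal recursive subshift $X$ with exactly two nontrivial subsystems such that $\MC(X)$ is $\Sigma^1_1$-complete. If a recursive subshift $X$ has at most one, then $\MC(X) \in \TT$.
\end{corollary}

Thus quasiminimal subshifts can be as undecidable as any effective system. In Corollary~\ref{cor:Poset} we read off the worst case for every finite lattice of subsystems.

Once the subsystems are as few and as small as possible, one can still try to reduce the number $p_X(n)$ of words of length $n$. Here too we find the thresholds.

\begin{theorem}
\label{thm:Complexity}
Let $\rho : \N \to \N$ be computable, nondecreasing and unbounded.
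\begin{enumerate}
\item There is a universal recursive $X \subset \{0,1\}^\Z$ whose only nontrivial subsystem is $\{0^\Z\}$, with $p_X(n) \leq 3n/2 + \rho(n)$ for large $n$. On the other hand, a recursive quasiminimal $X$ with $\sup_n (p_X(n) - 3n/2) < \infty$ is decidable.
\item The extension of $\{0^\Z\}$ in Theorem~\ref{thm:Universal} and the example in Corollary~\ref{cor:Analytic} can be chosen with $p_X(n) \leq n \rho(n)$ for large $n$. On the other hand, if $X$ is recursive and quasiminimal and $\liminf p_X(n)/n < \infty$, then its halting problem along a clopen set is decidable and $\MC(X)$ is arithmetical.
\end{enumerate}
\end{theorem}

The last statement holds because such a subshift has only finitely many nonrecurrent orbits. Countable quasiminimal subshifts share this property, and we obtain the following, which is Conjecture~2 of \cite{Salo}.

\begin{theorem}
\label{thm:Conjecture}
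Model-checking for locally testable languages is decidable in every countable recursive quasiminimal subshift.
\end{theorem}

This is shown in Section~\ref{sec:Nonrecurrent}. Problem~1 of \cite{Salo} asks about two kinds of subshifts with a single nontrivial subsystem: uncountable ones with an isolated point, and perfect ones whose subsystem is finite. Recursive subshifts of the first kind are decidable by Corollary~\ref{cor:Decidable}. By Theorem~\ref{thm:Universal}, the second kind can be universal in the same strong sense as Salo's example.

Later work on quasiminimality has dealt with substitutions \cite{BPR} and with computability of the language \cite{AH}. We are not aware of an earlier improvement of Salo's universality theorem, or of answers to the two questions just mentioned. Computable recurrent words with a recursive language and an undecidable monadic theory appear in \cite{KLM,BGKPV}. These results concern a single computable word, whose monadic theory is always arithmetical \cite{BL}, and they do not address subsystems. The bound $3n/2$ comes from Ormes and Pavlov \cite{OP}, who studied it without reference to computation. We point out other borrowed ideas where they are used.

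\section{Definitions and first observations}

\subsection{Subshifts and limit sets}

A \emph{subshift} is a closed set $X \subset S^\Z$, with $S$ finite, such that $\sigma(X) = X$ for the shift $\sigma(x)_i = x_{i+1}$. We write $\B(X)$ for the set of its subwords and $\B_n(X)$ for those of length $n$, and similarly for a word in place of $X$. It is \emph{recursive} if $\B(X)$ is. We let $X^+ = \{x_{[0,\infty)} \mid x \in X\}$. By compactness, $z \in X^+$ if and only if all prefixes of $z$ are in $\B(X)$. For $E \subset X$ and $-\infty \leq a \leq b \leq \infty$, put
\[ E\stay{a,b} = \{x \in X \mid \sigma^n(x) \in E \mbox{ for all integers } n \in [a,b]\}. \]

The orbit of $x$ is $\Orb(x)$. The \emph{limit sets} $\alpha(x)$ and $\omega(x)$ are the subshifts whose words are those occurring infinitely often in the left and the right tail of $x$, respectively. We have $\OC{x} = \Orb(x) \cup \alpha(x) \cup \omega(x)$. A point $x \in Z$ is \emph{doubly transitive} in $Z$ if $\alpha(x) = \omega(x) = Z$, and $Z$ is \emph{transitive} if it has such a point. Equivalently, $Z \neq \emptyset$ and for all $u, u' \in \B(Z)$ there is $v$ with $uvu' \in \B(Z)$. A point $x$ is \emph{recurrent} if $x \in \alpha(x) \cap \omega(x)$, that is, if it is doubly transitive in $\OC{x}$.

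A nonempty subshift $Z$ is \emph{chain transitive} if for all $u, u' \in \B(Z)$ and $n \in \N$ there is $v$ such that all subwords of $uvu'$ of length at most $n$ are in $\B(Z)$. Transitive subshifts and the sunny-side-up subshift are chain transitive. The orbit closure of $\cdots 000111 \cdots$ is not, and it belongs to the middle case of Theorem~\ref{thm:Main}.

\begin{lemma}
\label{lem:Limit}
\begin{enumerate}
\item Limit sets are chain transitive.
\item A chain transitive subshift of a finite union of minimal subshifts is minimal.
\item Let $x \notin \alpha(x) \cup \omega(x)$. Then some word occurs exactly once in $x$, and $\Orb(x)$ is the only dense orbit of $\OC{x}$. If $\OC{x}$ is recursive, then $x$ is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Far enough to the right, all subwords of $x$ of length at most $n$ are in $\B(\omega(x))$, and there we find $u$ followed later by $u'$. The left side is symmetric.

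2. Take $n$ such that no two of the minimal subshifts share a word of length $n$. If all subwords of length $n+1$ of a word occur in the union, then all its subwords of length $n$ occur in the same minimal subshift.

3. Some subword of $x$ occurs in neither limit set, so it has finitely many occurrences in $x$. A subword $w$ of $x$ covering all of them occurs only once. Thus $x$ is the only point of $\OC{x}$ with $w$ in that position, and it can be computed by extending $w$ within the language. Every other orbit lies in the closed set $\alpha(x) \cup \omega(x)$.
\end{proof}

\subsection{Model-checking problems}

The problem $\MC(X)$ asks whether a given Muller automaton accepts an element of $X^+$. We specify instances by $\omega$-regular conditions \cite{PP}. The \emph{halting problem along a clopen set} asks, given clopen sets $C, D, E$, whether there are $x \in C$ and $j \in \N$ with $\sigma^j(x) \in D$ and $\sigma^i(x) \in E$ for $0 < i < j$. It reduces to asking whether a regular language meets $\B(X)$, and both problems are $\Sigma^0_1$ for recursive $X$.

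In \cite{Salo}, automata read bi-infinite words. To cover both conventions, we prove lower bounds for $\MC(X)$ and upper bounds for the following problem. A \emph{two-sided automaton} is a nondeterministic finite automaton with two distinguished sets of states $I$ and $F$. It accepts $x \in S^\Z$ if $x$ labels a path that visits $I$ infinitely often on the left and $F$ infinitely often on the right. The problem $\MC^\pm(X)$ asks whether a given two-sided automaton accepts a point of $X$. To reduce $\MC(X)$ to it, pass to a B\"uchi automaton, and let $I$ consist of a new state which loops on all letters and also has the outgoing transitions of the initial states.

Fix an enumeration $T_0, T_1, \ldots$ of Turing machines, with halting problem $\emptyset'$, and let $q_0, q_1, \ldots$ be the odd primes. A set is in $\TT$ if from each instance one can compute machines $T_{e_1}, \ldots, T_{e_r}$ and a Boolean function that gives the answer in terms of which of them halt.

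\begin{lemma}
\label{lem:Queries}
A set decided with oracle $\emptyset'$ using a computably bounded number of queries is in $\TT$.
\end{lemma}

\begin{proof}
For each string of answers within the bound, consider the statements ``after these answers the algorithm accepts'' and ``after these answers it queries an element of $\emptyset'$\,''. These finitely many $\Sigma^0_1$ statements determine the outcome.
\end{proof}

\subsection{Results from earlier work}

\begin{fact}[\cite{DKB}]
\label{fact:Minimal}
If $Z$ is recursive and minimal, it is decidable whether a given regular language meets $\B(Z)$.
\end{fact}

\begin{fact}[{\cite[Section~4.1]{Salo}}]
\label{fact:Quasi}
If $X$ is recursive and quasiminimal, then each subshift of $X$ is recursive, and is obtained from $X$ by forbidding finitely many words.
\end{fact}

\begin{fact}[{\cite[Theorem~1.2]{OP}}]
\label{fact:OP}
If $Z = \OC{x}$ and $\sup_n (p_Z(n) - 3n/2) < \infty$, then $Z$ is minimal or $x$ is eventually periodic in both directions.
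\end{fact}

\section{Immediate extensions and undecidability}
\label{sec:Undecidability}

In this section we construct our examples. We begin with a general construction, which proves Theorem~\ref{thm:Universal} and the first lower bound of Theorem~\ref{thm:Main}. Suitable choices of its parameters give the other two lower bounds. We conclude with examples of low word complexity.

\subsection{A general construction}

As in Salo's construction from the ruler sequence, we separate longer and longer words by a new symbol $\#$, in a hierarchical pattern. He names Turing machines by prefix and suffix codes inside $Y$, which requires $Y$ to be infinite. We name them by patterns of the symbol $\#$ instead.

\begin{definition}
A \emph{gap system} for a subshift $Y \subset S^\Z$ consists of a computable sequence of positive integers $\ell_k$ and a computable sequence of finite nonempty sets $G_k$ of words over a finite alphabet not containing $\#$, subject to the conditions below. The words of $G_k$ are the \emph{gaps of level $k$}.
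\begin{itemize}
\item[(G1)] Every $g \in G_k$ satisfies $\ell_k \leq |g| < \ell_{k+1}$.
\item[(G2)] If $j \geq k$, every prefix, suffix or subword of length at most $\ell_k$ of a word of $G_j$ is, respectively, a prefix, suffix or subword of a word of $G_k$.
\item[(G3)] A bi-infinite word is in $Y$ if and only if each of its subwords occurs in a gap.
\end{itemize}
\end{definition}

Given a gap system, let $g_k$ be the lexicographically first word of $G_k$. We define $k+1$ \emph{blocks of level $k$}, called $b_k, c_{k,0}, \ldots, c_{k,k-1}$, by $b_0 = \#$ and
\begin{align*}
b_{k+1} &= b_k \prod_{g, w, g'} (g \, w \, g' \, b_k) \; \prod_{e} (g_k \, c_{k,e} \, g_k \, c_{k,e} \, g_k \, b_k), \\
c_{k+1,e} &= c_{k,e} \, g_k \, b_{k+1} \, g_k \, c_{k,e} \qquad (e < k), \\
c_{k+1,k} &= b_{k+1} \, g_k \, b_{k+1} \, g_k \, b_{k+1}.
\end{align*}
The first product runs over all $g, g' \in G_k$ and all blocks $w$ of level $k$. The second runs over the $e < k$ such that $T_e$ halts within $k$ steps. Both are taken in a computable order. Since $b_k$ occurs in the interior of $b_{k+1}$, the set $\bigcup_k \B(b_k)$ is the language of a subshift $X$.

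\begin{lemma}
\label{lem:Construction}
The subshift $X$ has the following properties.
\begin{enumerate}
\item Its words without $\#$ are exactly the subwords of gaps.
\item It is a transitive immediate extension of $Y$.
\item For $n \leq \ell_k$ we have $\B_n(X) = \B_n(b_{k+1})$. In particular, $X$ is recursive.
\item Its halting problem along a clopen set is $\Sigma^0_1$-complete, and $\MC(X)$ is $\TT$-hard.
\end{enumerate}
\end{lemma}

\begin{proof}
Every block of level $k$ begins and ends with $\#$ and contains $b_k$. For $m \geq k$, unfolding the definition writes a block of level $m$ as a sequence of blocks of level $k$, separated by single gaps of level at least $k$. Call this its \emph{$k$-decomposition}. The case $k = 0$ gives the first claim.

By (G3), the points of $X$ without $\#$ are exactly those of $Y$. Let $x \in X$ and $x_i = \#$. A long window around $i$ occurs in some $b_m$ with $m \geq k$, and the $k$-decomposition shows that a block of level $k$ covers the coordinate $i$ in $x$. Thus $x$ contains every $b_k$, and $\OC{x} = X$. For the same reason, a tail with infinitely many symbols $\#$ contains every word of $X$ infinitely often. Since $b_{k+1}$ contains a copy of $b_k$ with a $\#$ on either side of it, nesting these copies gives a point with two such tails. This proves the second claim.

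For the third, a subword of $b_m$ of length $n \leq \ell_k$ meets at most one block of the $k$-decomposition, by (G1). By (G2) it occurs in $gwg'$ for some $g, g' \in G_k$ and some block $w$ of level $k$, and hence in $b_{k+1}$.

For the fourth, let $u_e = c_{e+1,e}$, and let $L_e$ be the regular language of words $u_e g u_e$ where $g$ has no $\#$. We claim that $L_e$ meets $\B(X)$ if and only if $T_e$ halts. The word $u_e$ is strictly longer than the other blocks of level $e+1$. It begins and ends with $\#$, and its subwords without $\#$ are shorter than $\ell_{e+1}$. So every occurrence of $u_e$ in $b_m$ lies inside one block of the $(e+1)$-decomposition, and therefore is that block. In particular, occurrences do not overlap, and $L_e$ meets $\B(X)$ if and only if two consecutive blocks in such a decomposition both equal $u_e$.

The gap between two such blocks was inserted at some level $k \geq e+1$, between two blocks of level $k$. By induction on $k$, the only block of level $k$ whose $(e+1)$-decomposition begins or ends with $u_e$ is $c_{k,e}$, and it does both. Two copies of $c_{k,e}$ are consecutive in a block of level $k+1$ exactly when $T_e$ halts within $k$ steps. This proves the claim.

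Hence $T_e$ halts if and only if some point travels from $\{x \mid x_{[1-|u_e|,0]} = u_e\}$ to $\{x \mid x_{[0,|u_e|-1]} = u_e\}$ along $\{x \mid x_0 \neq \#\}$. Finally, let $e_1, \ldots, e_r$ and a Boolean function $\varphi$ be given. Consider the $\omega$-regular condition that $z$ has infinitely many symbols $\#$ and $\varphi(\beta_1, \ldots, \beta_r)$ holds, where $\beta_i$ states that $z$ has a subword in $L_{e_i}$. If $z \in X^+$ has infinitely many symbols $\#$, then $\beta_i$ holds exactly when $T_{e_i}$ halts. Such $z$ exist, so $\MC(X)$ is $\TT$-hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Universal}]
Apply Lemma~\ref{lem:Construction} with any computable increasing sequence $\ell_k$ and with $G_k = \B_{\ell_k}(Y)$.
\end{proof}

\subsection{$\Sigma^0_2$-hard examples}

For the remaining lower bounds we use tails that contain no $\#$. Some gaps will begin with a second new symbol $\tr$, which occurs nowhere else. By Lemma~\ref{lem:Construction}, for $z \in S^\N$ we then have
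\begin{equation}
\label{eq:Tails}
\tr z \in X^+ \iff \mbox{every prefix of $\tr z$ is a prefix of a gap.}
\end{equation}

\begin{proposition}
\label{prop:Sigma2}
In the second case of Theorem~\ref{thm:Main}, $Y$ has a gap system for which $\MC(X)$ is $\Sigma^0_2$-hard.
\end{proposition}

\begin{proof}
Take $y \in Y$ outside all minimal subshifts. Its limit sets are chain transitive, hence minimal, so they do not contain $y$. By Lemma~\ref{lem:Limit} and Fact~\ref{fact:Quasi}, $y$ is computable and some word $w$ occurs in it exactly once, say starting at coordinate $0$. Fix a $\Sigma^0_2$-complete set $A = \{e \mid \exists n \, \forall m \, R(e,n,m)\}$ with $R$ recursive. Let $\ell_k = 5^k$, and let $G_k$ consist of
\begin{itemize}
\item the words of $\B_{\ell_k}(Y)$,
\item the words $\tr v$, where $v \in \B_{\ell_k}(Y)$ does not contain $w$,
\item the words $\tr y_{[-d,\ell_k]}$, where $d = q_e^{n+1} \leq \ell_k$ and $R(e,n,m)$ holds for all $m \leq k$.
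\end{itemize}
The lengths lie in $[\ell_k, 2\ell_k+2]$, which gives (G1). A subword of a gap is either in $\B(Y)$ or a prefix beginning with $\tr$. This gives (G3), and reduces (G2) to such prefixes. For gaps of the second kind there is nothing to check. Consider $\tr y_{[-d,\ell_j]} \in G_j$ with $j \geq k$. If $d > \ell_k$, it begins with a gap of level $k$ of the second kind, and otherwise with one of the third kind.

We claim that $e \in A$ if and only if $X^+$ meets $\tr (S^{q_e})^* w S^\N$. If $n$ witnesses $e \in A$ and $d = q_e^{n+1}$, then $\tr y_{[-d,\infty)} \in X^+$ by \eqref{eq:Tails}. Conversely, let $\tr z \in X^+$, where $w$ occurs in $z \in S^\N$ at a coordinate $d$ divisible by $q_e$. Long prefixes of $\tr z$ are prefixes of gaps of the third kind. As $w$ occurs only once in $y$, these gaps are $\tr y_{[-d,\ell_k]}$, with $k$ arbitrarily large. Thus $d = q_e^{n+1}$ for some $n$, and $R(e,n,m)$ holds for all $m$.
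\end{proof}

\subsection{$\Sigma^1_1$-hard examples}

We code the branches of a tree by tails that follow $Y$ more and more accurately. These tails create no new subsystems, however complicated the tree is.

\begin{proposition}
\label{prop:Analytic}
In the third case of Theorem~\ref{thm:Main}, $Y$ has a gap system for which $\MC(X)$ is $\Sigma^1_1$-hard.
\end{proposition}

\begin{proof}
Take subshifts $\emptyset \neq Z_0 \subsetneq Z \subset Y$ with $Z$ chain transitive, and a word $w \in \B(Z) \setminus \B(Z_0)$. The lexicographically least $y \in Z_0^+$ is computable by Fact~\ref{fact:Quasi}, and it does not contain $w$.

By Kleene's normal form \cite{Rogers}, there is a recursive tree $\Theta \subset \N^*$, containing all sequences of length one, for which the set of $e$ such that some infinite branch begins with $e$ is $\Sigma^1_1$-complete. Enumerate its nodes computably and without repetition as $t_0, t_1, \ldots$, each after its proper prefixes. Thus $t_0$ is the root.

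We define $\ell_k$, $v_k$ and $G_k$ by recursion, starting from any $\ell_0 \geq 1$. Write $y^{(k)}$ for the prefix of $y$ of length $\ell_k$. Search for a word $v_k$ such that
\begin{quote}
$v_k$ begins with $y^{(k)}$ and contains $w$, and all subwords of $v_k y^{(k)}$ of length at most $\ell_k$ are in $\B(Y)$.
\end{quote}
To see that it exists, extend $w$ to $w' \in \B(Z)$ with $|w'| \geq \ell_k$, and use chain transitivity to connect $y^{(k)}$ to $w'$ and $w'$ to $y^{(k)}$. If $t_{i_1}, \ldots, t_{i_r}$ are the nonempty prefixes of $t_i$ in increasing order, put $\pi_i = v_{i_1} \cdots v_{i_r}$. Let
\[ G_k = H_k \cup \{\tr \pi_i y^{(k)} \mid i \leq k\}, \qquad H_k = \B_{\ell_k}(Y), \]
and choose $\ell_{k+1}$ greater than the length of every word of $G_k$. Then (G1) holds.

Let $g = \tr \pi_i y^{(j)} \in G_j$ with $j \geq k$, and let $t_{i'}$ be the longest prefix of $t_i$ with $i' \leq k$. Then $g$ begins with $\tr \pi_{i'} y^{(k)} \in G_k$. The part of $g$ after $\tr \pi_{i'}$ consists of words $v_m$ with $m > k$, and then $y^{(j)}$. What follows each such $v_m$ begins with $y^{(m)}$. So all subwords of this part of length at most $\ell_k$ are in $\B(Y)$. This gives (G2).

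For (G3), every word of $Y$ occurs in a gap. Conversely, suppose all subwords of a bi-infinite word $x$ occur in gaps. Let $u$ be one of them, take $k$ with $|u| \leq \ell_k$, and extend $u$ to a subword $pu$ of $x$ with $|p| = \ell_{k+1}$. Then $pu$ occurs in a gap of level $j > k$. Either this gap is in $H_j$, or it is a word $g$ as above and $u$ lies after $\tr \pi_{i'}$. In both cases $u \in \B(Y)$.

Let $t_i$ be the node $(e)$. We claim that an infinite branch begins with $e$ if and only if there is $\tr z \in X^+$ such that $z \in S^\N$ begins with $\pi_i$ and contains $w$ infinitely often. The latter is an $\omega$-regular condition computable from $e$. Given a branch, the limit $z$ of the words $\pi_j$ along it is as required, by \eqref{eq:Tails}.

For the converse, note that $v_1, v_2, \ldots$ is a prefix code. Indeed, if $1 \leq m < m'$, then $v_m$ contains $w$ and is shorter than $\ell_{m'}$, while the first $\ell_{m'}$ symbols of $v_{m'}$ do not contain $w$. Also, no $v_m$ is a prefix of $y$. Now let $z$ be as in the claim. It suffices to show that whenever $z$ begins with $\pi_j$, it begins with $\pi_m$ for a child $t_m$ of $t_j$.

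Choose $n$ such that $w$ occurs within the $n$ symbols following $\pi_j$ in $z$. Take a prefix $\pi_j p$ of $z$ such that $|p| \geq n$, and $|p| \geq |v_m|$ for the finitely many $m$ with $\ell_m < n$. By \eqref{eq:Tails}, $\pi_j p$ is a prefix of $\pi_s y$ for some $s$. Decoding from the left shows that $t_j$ is a prefix of $t_s$, and it is a proper prefix because $p$ contains $w$. Let $t_m$ be the child of $t_j$ on the way to $t_s$. One of $p$ and $v_m$ is a prefix of the other. Since $y^{(m)}$ does not contain $w$, we have $\ell_m < n$. Hence $v_m$ is a prefix of $p$, and $z$ begins with $\pi_j v_m = \pi_m$.
\end{proof}

\subsection{Examples of low word complexity}

\begin{proof}[Proof of the existence claims in Theorem~\ref{thm:Complexity}]
1. We use the subshifts of Ormes and Pavlov \cite{OP}, with lengths that code halting by divisibility, as in the countable examples of \cite{Salo}. We repeat the count from \cite{OP} for completeness. Let $a_0 = 1$ and $a_{k+1} = a_k 0^{n_k} a_k$, where
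\[ n_k = 2^{r_k} \prod \{q_e \mid e \leq k, \ T_e \mbox{ halts within $k$ steps}\} \]
and $r_k$ is least such that $n_k > |a_k|$ and $\rho(n_k) \geq 2|a_k|$. Let $\B(X) = \bigcup_k \B(a_k)$.

For $m > k$, the word $a_m$ consists of copies of $a_k$ separated by runs of zeros, whose lengths are alternately equal to $n_k$ and greater than $n_k$. Hence a point containing a $1$ contains every $a_k$, and $\{0^\Z\}$ is the only nontrivial subshift. Also $\B_n(X) = \B_n(0^{n_k} a_k 0^{n_k})$ for $n \leq n_k$, so $X$ is recursive. It is universal, since $1 (0^{q_e})^+ 1$ meets $\B(X)$ if and only if $T_e$ halts.

Call $u$ \emph{right special} if $u0, u1 \in \B(X)$. There are $p_X(m+1) - p_X(m)$ such words of length $m$. If a right special $u$ contains a $1$, it ends with $10^{n_j}$ for some $j$, and in every occurrence this $1$ ends a copy of $a_j$. If $|u| > 2n_j + |a_j|$, then $u$ shows whether the run before this copy has length exactly $n_j$, and this determines the symbol after $u$. So $u$ is a suffix of $0^{n_j} a_j 0^{n_j}$ of length greater than $n_j$. There are $n_j + |a_j| = |a_{j+1}| - |a_j|$ such suffixes. For $n_k < n \leq n_{k+1}$ we obtain
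\begin{align*}
p_X(n) &\leq 1 + n + \sum_{j<k} (|a_{j+1}| - |a_j|) + \min(n - n_k, n_k + |a_k|) \\
&\leq n + |a_k| + (n + |a_k|)/2 \leq 3n/2 + \rho(n).
\end{align*}

2. For $Y = \{0^\Z\}$, we have $G_k = \{0^{\ell_k}\}$. For the sunny-side-up subshift, use the proof of Proposition~\ref{prop:Analytic} with $y = 000\cdots$, $w = 1$ and $v_k = 0^{\ell_k} 1$, and replace $H_k$ by $\{0^{\ell_k} 1 0^{\ell_k}\}$. The proof still applies: this word contains all of $\B_{\ell_k}(Y)$, the words of $H_j$ begin with $0^{\ell_j}$, and all words of $G_j$ end with $0^{\ell_j}$.

In both cases $G_k$ has at most $k+2$ words, each with at most $k+1$ nonzero symbols. The definition of the blocks then gives a computable bound $f(k)$ on the number of nonzero symbols of $b_k$, which does not depend on the numbers $\ell_j$. We may therefore choose $\ell_k$ so that $\rho(\ell_k) > f(k+2)$. For $\ell_k < n \leq \ell_{k+1}$, Lemma~\ref{lem:Construction} gives
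\[ p_X(n) = |\B_n(b_{k+2})| \leq 1 + f(k+2) n \leq n \rho(n). \qedhere \]
\end{proof}

\section{Immediate extensions and decidability}

We now show that the examples above are optimal. Throughout this section, $X$ is recursive and quasiminimal. As in \cite{Salo}, the algorithms are not uniform in $X$: they may consult a finite table of information about it.

By Fact~\ref{fact:Quasi}, for each subshift $Z \subset X$ we can fix a clopen set $U_Z \subset X$ with $U_Z\stay{-\infty,\infty} = Z$. The \emph{entry set} of $Z$ is the effectively closed set
\[ K_Z = U_Z\stay{1,\infty} \setminus U_Z. \]
It meets each orbit at most once, and it meets $\Orb(x)$ if and only if $\omega(x) \subset Z$ and $x \notin Z$. \emph{Exit sets} are defined symmetrically.

\subsection{Replacing tails}

The algebra in this subsection is known. Lemma~\ref{lem:Tails} is a form of the conjugacy of linked pairs \cite{PP}. The same phenomenon underlies the results of Semenov \cite{Semenov} and Perrin and Schupp \cite{PS} on almost periodic and recurrent words, and of Almeida and Costa \cite{AC} on minimal subshifts. We give proofs, since we need versions that are uniform in the point.

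Fix a two-sided automaton. For a word $w$, let $h(w)$ record, for each pair of states, whether $w$ labels a path between them, one that enters $I$, and one that enters $F$. Then $h$ is a morphism from $S^*$ onto a computable finite monoid $M$. If we cut a point into nonempty words and replace each by a nonempty word with the same image, acceptance does not change. We use the \emph{stability} of finite monoids \cite{PP}: if $t \in MsM$, then $s \in tM$ implies $sM = tM$, and $s \in Mt$ implies $Ms = Mt$.

Let $Z \subset X$ be transitive. A nonempty word $u \in \B(Z)$ is \emph{deep} for $Z$ if $h(\B(u)) = h(\B(Z))$. Deep words exist by transitivity. We can find one once we know which of the $|M|$ regular languages $h^{-1}(m)$ meet $\B(Z)$. This takes $|M|$ queries to $\emptyset'$ in general, and none if $Z$ is minimal, by Fact~\ref{fact:Minimal}. A \emph{$u$-tail} is a word $u v_1 u v_2 u \cdots$ such that $u v_i u \in \B(Z)$ for all $i$. It need not belong to $Z^+$.

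\begin{lemma}
\label{lem:Tails}
Let $u$ be deep for $Z$, let $z$ and $z'$ be $u$-tails, and let $p$ be a left-infinite word. Then $pz$ is accepted if and only if $pz'$ is.
\end{lemma}

\begin{proof}
Write $z = u v_1 u v_2 \cdots$. Since $u$ is deep, $h(u) \in M h(u v_i u) M$, so $h(u v_i u) M = h(u) M$ by stability. By induction, $h(u v_1 u \cdots v_i u) M = h(u) M$. Hence $h(w) M = h(u) M$ for every prefix $w$ of $z$ with $|w| \geq |u|$.

By Ramsey's theorem, $z = w_0 w_1 w_2 \cdots$, where all $w_i$ with $i \geq 1$ have the same idempotent image $f$. Merging factors, we may assume that $s = h(w_0)$ satisfies $sf = s$ and that $w_0$ and $w_1$ contain $u$. Then $sM = h(u)M$ and $f \in M h(u) M = MsM$. Since $s = sf$, stability gives $f = cs$ for some $c \in M$. Define $w'_i$, $s'$, $f'$ and $c'$ in the same way for $z'$.

As $sM = s'M$, we have $s' = sa$ and $s = s'b$ for some $a, b \in M$. Put $g = faf'$ and $g' = f'bf$. Then $sg = s'$ and $s'g' = s$, so
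\[ gg' = fgg' = csgg' = cs = f, \]
and symmetrically $g'g = f'$. Take nonempty words $v, v'$ with images $g, g'$. The point
\[ p \, w_0 (vv')(vv') \cdots = p \, (w_0 v)(v'v)(v'v) \cdots \]
is accepted together with $pz$ by the first factorization, and together with $pz'$ by the second.
\end{proof}

Thus a $u$-tail can be replaced by $uvuvu\cdots$, for any $v$ with $uvu \in \B(Z)$. The mirror statement holds for left tails. Note that acceptance is decidable for points that are eventually periodic in both directions.

\begin{lemma}
\label{lem:Generic}
The doubly transitive points of a transitive $Z \subset X$ are all accepted or all rejected. Given a deep word for $Z$, we can decide which.
\end{lemma}

\begin{proof}
Take an occurrence of the deep word $u$ in such a point. Replacing the tail that begins with it, and then the left tail that ends with it, yields the periodic point $(uv)^\Z$.
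\end{proof}

\begin{lemma}
\label{lem:Oracle}
Let $x \in X$ be such that each of its limit sets is minimal or equal to $X$. An algorithm with oracle $x$ can decide whether $x$ is accepted, given the automaton, the two limit sets, deep words for them, and $t \in \N$ with $x \in U_{\alpha(x)}\stay{-\infty,-t} \cap U_{\omega(x)}\stay{t,\infty}$.
\end{lemma}

\begin{proof}
Let $u$ be the deep word for $Z = \omega(x)$. We find a positive coordinate where a $u$-tail of $x$ begins. If $Z = X$, any occurrence of $u$ will do. If $Z$ is minimal, compute $R$ such that every word of $\B_R(Z)$ contains $u$. Then compute $N$ such that all $x' \in U_Z\stay{-N,N}$ satisfy $x'_{[0,R+|u|-1]} \in \B(Z)$; such $N$ exists by compactness. Every subword of $x$ of length $R + |u|$ starting after $t + N$ is in $\B(Z)$. So $u$ occurs after $t+N$, and any such occurrence begins a $u$-tail.

Do the same on the left, and replace both tails by periodic ones. The resulting point is computed from finitely many coordinates of $x$, and it is accepted if and only if $x$ is.
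\end{proof}

\subsection{Upper bounds in the general case}
\label{sec:Upper}

\begin{proposition}
\label{prop:Decidable}
If all limit sets of points of $X$ are minimal, then $\MC^\pm(X)$ is decidable.
\end{proposition}

\begin{proof}
The points of the minimal subshifts are handled by Lemma~\ref{lem:Generic}. Every other point lies outside its limit sets. By Lemma~\ref{lem:Limit} it is computable, and its orbit is determined by its orbit closure. So there are finitely many such orbits. For one point on each, we store an algorithm computing it, its limit sets and a number $t$, and apply Lemma~\ref{lem:Oracle}.
\end{proof}

\begin{corollary}
\label{cor:Decidable}
If $X$ has exactly one nontrivial subsystem and has an isolated point, or if $\sup_n (p_X(n) - 3n/2) < \infty$, then $X$ is decidable.
\end{corollary}

\begin{proof}
A transitive subshift with an isolated point is a periodic orbit. So in the first case $X$ is not transitive, and every limit set is the nontrivial subsystem, which is minimal. In the second case all limit sets are minimal by Fact~\ref{fact:OP}.
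\end{proof}

This completes the first part of Theorem~\ref{thm:Complexity}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The lower bounds are Lemma~\ref{lem:Construction} and Propositions~\ref{prop:Sigma2} and~\ref{prop:Analytic}. The problem $\MC^\pm(X)$ is always $\Sigma^1_1$, as it asks for a point and an accepting path. So suppose that we are in one of the first two cases. By Lemma~\ref{lem:Limit}, every limit set other than $X$ is minimal. If $X$ is not transitive, then it is not a limit set of any of its points, and Proposition~\ref{prop:Decidable} applies. Assume that $X$ is transitive.

Every $x \in X \setminus Y$ has $X$ as one of its limit sets. Otherwise $X = \OC{x} \subset \Orb(x) \cup Y$, and $X$ would have no doubly transitive point. Using $|M|$ queries to $\emptyset'$, compute a deep word for $X$. Lemma~\ref{lem:Generic} now handles the doubly transitive points of $X$, and Proposition~\ref{prop:Decidable} handles the points of $Y$. Up to symmetry, it remains to consider, for each minimal $Z$, the points outside $Y$ with $\omega(x) = Z$. These are the shifts of the points of $K_Z \setminus Y$.

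Let $\Phi$ be the algorithm of Lemma~\ref{lem:Oracle}, run with the limit sets $X$ and $Z$ and with $t = 1$. It halts and is correct on $K_Z \setminus Y$. So a point of this set is accepted if and only if there are $n$ and $c \in \B_{2n+1}(X) \setminus \B(Y)$ such that
\begin{itemize}
\item $\Phi$ accepts when $x_{[-n,n]} = c$, without reading other coordinates, and
\item some $x \in K_Z$ satisfies $x_{[-n,n]} = c$.
\end{itemize}
The second condition is $\Pi^0_1$ by compactness. Thus $\MC^\pm(X)$ is recursively enumerable in $\emptyset'$, that is, $\Sigma^0_2$.

If $Y$ is a union of minimal subshifts, then $K_Z \cap Y = \emptyset$, so $\Phi$ halts on all of $K_Z$. A point of $K_Z$ is then accepted if and only if the effectively closed set $\{x \in K_Z \mid \Phi \mbox{ does not reject } x\}$ is nonempty. This is one query to $\emptyset'$. In total we use $|M|$ queries, plus two for each minimal subshift, and Lemma~\ref{lem:Queries} applies.
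\end{proof}

Subshifts are unions of orbit closures, so the lattice of subsystems of $X$ is determined by the poset $P(X)$ of its orbit closures under inclusion.

\begin{corollary}
\label{cor:Poset}
Let $P$ be a finite poset whose longest chain has $m \geq 1$ elements, and consider the recursive subshifts $X$ with $P(X) \cong P$. If $m = 1$, all are decidable. If $m = 2$, all have $\MC(X) \in \TT$, and one is universal with $\MC(X)$ complete for $\TT$. If $m \geq 3$, one is universal with $\MC(X)$ complete for $\Sigma^1_1$.
\end{corollary}

\begin{proof}
If $m \leq 2$, each orbit closure is minimal or an immediate extension of a union of minimal subshifts, which gives the upper bounds.

For the examples, define $X_q$ for $q \in P$ by induction. If $q$ is minimal, $X_q$ is a fixed point over a new symbol. Otherwise it is an extension of $Y_q = \bigcup_{q' < q} X_{q'}$ as constructed for Theorem~\ref{thm:Main}, with new copies of $\#$ and $\tr$. The orbit closures of $X = \bigcup_q X_q$ are the $X_q$, and they are ordered like $P$. Let $p$ be the top of a longest chain. If $m \geq 3$, then $Y_p$ contains a transitive subshift that is not minimal, so the third case of the theorem applies to it. All our hard instances for $X_p$ require one of its two new symbols to occur. Since $p$ is maximal, only points of $X_p$ contain these symbols, and the instances have the same answers in $X$.
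\end{proof}

\subsection{Decidability with finitely many nonrecurrent orbits}
\label{sec:Nonrecurrent}

\begin{lemma}
\label{lem:FewOrbits}
If $X$ is countable or $\liminf p_X(n)/n < \infty$, then $X$ has finitely many nonrecurrent orbits.
\end{lemma}

\begin{proof}
A countable orbit closure has an isolated point, which lies on each of its dense orbits. So in the countable case an orbit is determined by its closure, and there are finitely many orbits.

The second case is a standard count; compare \cite{OP}. Every nonrecurrent orbit meets an entry set or an exit set, so by symmetry it suffices to show that each $K_Z$ is finite. Take $m$ points of $K_Z$. Choose $R$ such that they differ on $[-R,R]$ and membership in $U_Z$ depends only on these coordinates. For each such point $x$ and each $i \in [R, n-1-R]$, consider the word $x_{[-i,n-1-i]}$. It determines $i$, as the centre of its last window of radius $R$ that does not belong to $U_Z$, and then it determines $x$. Hence $p_X(n) \geq m(n - 2R)$, and $m \leq \liminf p_X(n)/n$.
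\end{proof}

For the rest of this subsection, $X$ has finitely many nonrecurrent orbits.

\begin{proposition}
\label{prop:Arithmetical}
The problem $\MC^\pm(X)$ is decidable with oracle $\emptyset''$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:Generic} handles the recurrent points with oracle $\emptyset'$. The entry and exit sets consist of nonrecurrent points, so they are finite. Being effectively closed, they consist of computable points. It remains to test these points, as in \cite{BL}. Fixing the state at the origin splits acceptance into two one-sided B\"uchi conditions. By McNaughton's theorem \cite{PP}, each depends only on which states of a deterministic automaton are visited infinitely often, and these are $\Pi^0_2$ questions.
\end{proof}

We turn to Theorem~\ref{thm:Conjecture}. An \emph{itinerary} is a tuple $(E; C_1, \ldots, C_r)$ of clopen subsets of $X$. A \emph{solution} consists of a point $x$ and times $t_1 \leq \cdots \leq t_r$ such that $\sigma^{t_i}(x) \in C_i$ for all $i$ and $x \in E\stay{t_1,t_r}$. Its \emph{delays} are the numbers $t_{i+1} - t_i$. For $r \geq 2$, a \emph{bound} for the itinerary is a number $B \in \N$ such that every solution has some delay at most $B$.

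Salo solves the halting problem of a quasiminimal subshift by replacing clopen sets with representatives from a finite table \cite{Salo}. We follow this idea. The constraint $E$ forces us to treat the first and last sets separately, and we use Higman's lemma to keep the table finite as $r$ grows.

\begin{lemma}
\label{lem:Bound}
Given an itinerary with $r \geq 2$, we can decide whether it has a bound, and compute one if it does.
\end{lemma}

\begin{proof}
Call two itineraries \emph{$b$-close} if every solution of either one, with all delays greater than $2b$, becomes a solution of the other after each time is moved by at most $b$. If $B$ is a bound for one of them, then $B + 2b$ is a bound for the other. So we may replace an itinerary by a $b$-close one whenever we can compute $b$.

\emph{Replacing $E$.} The set $Z = E\stay{-\infty,\infty}$ is the largest subshift contained in $E$. We can identify it, since there are finitely many subshifts and all are recursive. Let $U = U_Z$. By compactness, we can find $N$ with $E\stay{-N,N} \subset U$ and $U\stay{-N,N} \subset E$. Replace
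\[ E \mbox{ by } U, \qquad C_1 \mbox{ by } \sigma^N(C_1) \cap E\stay{-N,N}, \qquad C_r \mbox{ by } \sigma^{-N}(C_r) \cap E\stay{-N,N}. \]
The new itinerary is $N$-close to the old one: to pass to the new one, move $t_1$ and $t_r$ inwards by $N$, and to pass back, move them outwards. We may thus assume $E = U$.

\emph{Replacing the $C_i$.} To a clopen set $C$ we associate three sets of orbits: its \emph{initial}, \emph{middle} and \emph{final type} consist of the orbits that meet
\[ C \cap U\stay{0,\infty}, \qquad C \cap Z, \qquad C \cap U\stay{-\infty,0}, \]
respectively. The orbits of $Z$ that avoid $C$ form a subshift, so there are finitely many middle types. The other two types differ from the middle type only by nonrecurrent orbits, so there are finitely many of them too. For each $Z$, we store a finite family $\mathcal{D}$ of clopen sets realizing all types of all three kinds.

Suppose $C$ and $D$ have the same initial type. We claim that for all large $b$,
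\begin{equation}
\label{eq:Initial}
C \cap U\stay{0,b} \subset \bigcup_{|j| \leq b} \big( \sigma^{-j}(D) \cap U\stay{j,b} \big).
\end{equation}
Indeed, the open sets $V_j = \sigma^{-j}(D) \cap U\stay{\min(j,0),0}$, for $j \in \Z$, cover $C \cap U\stay{0,\infty}$. By compactness, finitely many of them cover $C \cap U\stay{0,b}$ for all large $b$, and \eqref{eq:Initial} follows. The mirror inclusion holds if the final types agree. If the middle types agree, the same argument gives, for all large $b$,
\begin{equation}
\label{eq:Middle}
C \cap U\stay{-b,b} \subset \bigcup_{|j| \leq b} \sigma^{-j}(D).
\end{equation}

These inclusions are decidable. We can therefore find $b$ and $D_1, \ldots, D_r \in \mathcal{D}$ such that $(C_1, D_1)$ satisfies \eqref{eq:Initial}, $(C_r, D_r)$ satisfies its mirror image, the other pairs $(C_i, D_i)$ satisfy \eqref{eq:Middle}, and the same holds with each pair swapped. In a solution with delays greater than $2b$, each $\sigma^{t_i}(x)$ lies in the left-hand side of the relevant inclusion. Moving $t_i$ by the resulting $j$ preserves the order of the times, and the orbit stays in $U$ between the new first and last times. So $(U; C_1, \ldots, C_r)$ and $(U; D_1, \ldots, D_r)$ are $b$-close.

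\emph{The table.} Fix $U$, $D_1$ and $D_r$, for which there are finitely many choices. Let $W \subset \mathcal{D}^*$ be the set of words $D_2 \cdots D_{r-1}$, of any length, whose itineraries have a bound. If we insert letters into a word of $W$, every bound remains a bound, since deleting intermediate times from a solution only merges delays. By Higman's lemma \cite{Higman}, $W$ has finitely many minimal words in the subsequence order. We store these words and a common bound $B_0$ for them. A word is in $W$ if and only if it has one of them as a subsequence, and then $B_0$ is a bound for it.
\end{proof}

\begin{theorem}
\label{thm:Itinerary}
Let $X$ be recursive and quasiminimal, with finitely many nonrecurrent orbits. Then it is decidable whether a given itinerary has a solution.
\end{theorem}

\begin{proof}
We decide more generally, by induction on $r$, whether there is a solution whose delays are at least given numbers $d_1, \ldots, d_{r-1}$. If $r = 1$, test whether $C_1 \cap E \neq \emptyset$. Otherwise apply Lemma~\ref{lem:Bound}. If there is no bound, the answer is yes. If $B$ is a bound, it suffices to test, for each $i$ and each $d \in [d_i, B]$, whether there is such a solution with $t_{i+1} - t_i = d$. To do so, replace the pair $C_i, C_{i+1}$ by the single set
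\[ C_i \cap \sigma^{-d}(C_{i+1}) \cap E\stay{0,d}, \]
drop $d_i$, and increase $d_{i+1}$ by $d$ if $i+1 < r$. This is an instance with $r-1$ sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Conjecture} and of the rest of Theorem~\ref{thm:Complexity}]
By Lemma~\ref{lem:FewOrbits}, we may apply Proposition~\ref{prop:Arithmetical} and Theorem~\ref{thm:Itinerary}. In particular, $\MC(X)$ is arithmetical. In the halting problem along a clopen set, the cases $j \leq 1$ are tested directly, and the case $j \geq 2$ is the itinerary $(E; \sigma(C), \sigma^{-1}(D))$.

In model-checking for locally testable languages, we are given a clopen partition of $X$ and a locally testable language $L$ whose letters are the parts. For a word $w$ over these letters, let $[w]$ be the clopen set of points $x$ with $\sigma^i(x) \in w_i$ for $0 \leq i < |w|$. We must decide whether $[w] \neq \emptyset$ for some $w \in L$. By definition, $L$ is a Boolean combination of conditions requiring a given prefix, suffix or subword. So we can compute $k \geq 1$ such that, for $|w| \geq k$, membership in $L$ depends only on the prefix $p$ of length $k$, the suffix $s$ of length $k$, and the set $\B_k(w) = \{f_1, \ldots, f_m\}$.

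Words shorter than $k$ are tested directly. For each of the finitely many accepted values of $(p, s, \B_k(w))$, a word with these data and $[w] \neq \emptyset$ exists if and only if
\[ \big( [f_1] \cup \cdots \cup [f_m]; \ [p], [f_1], \ldots, [f_m], [s] \big) \]
has a solution for some ordering of the words $f_i$.
\end{proof}

\subsection{Two open problems}

The extensions in Theorem~\ref{thm:Universal} add uncountably many orbits to $Y$. In the first two cases of Theorem~\ref{thm:Main}, an immediate extension by a single orbit is not transitive, and is therefore decidable. In the third case it can be universal, as the countable examples of \cite{Salo} show for the sunny-side-up subshift.

\begin{question}
Let $Y$ be recursive and quasiminimal, with a chain transitive subshift that is not minimal. Does $Y$ have a universal recursive immediate extension that adds only one orbit?
\end{question}

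The example of word complexity close to $3n/2$ relies on modular counting, which starfree languages cannot express. Locally testable languages need superlinear complexity, by Section~\ref{sec:Nonrecurrent}.

\begin{question}
How small can the word complexity of a recursive quasiminimal subshift be if its model-checking problem for starfree languages is undecidable?
\end{question}

\end{document}
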